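\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
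\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\de}{\partial}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tw}{\langle h\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A $\mu$-constant theorem for local complete intersections]{A $\mu$-Constant Theorem for the Minimal Exponent of Local Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal exponent is constant in every $\mu$-constant family of isolated complete intersection singularities that has a Du Bois member. This extends a theorem of Varchenko to higher codimension. It follows from a theorem on families without vanishing cycles, in which the singularities need not be isolated. We also show that the Du Bois hypothesis cannot be dropped, and that the second spectral number can jump even when the singularities are rational. Together, these results answer a question of Dirks. Finally, we disprove a conjecture of Dirks, Olano and Raychaudhury on Bernstein--Sato polynomials.
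\end{abstract}

\maketitle

\section{Introduction}

In a family of isolated hypersurface singularities, the topology controls the Hodge theory. Varchenko \cite{Va} proved that if the Milnor number $\mu$ is constant, then so is the spectrum; see also \cite{St}. In particular, the minimal exponent and the log canonical threshold are constant. This paper is about the same problem in higher codimension. Throughout, $X$ is a smooth connected complex algebraic variety of dimension $n$.

Let $Z\subseteq X$ be a local complete intersection of pure codimension $r$. Its minimal exponent $\ta(Z)$, with local version $\ta_x(Z)$, was introduced by Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO}. One has $\lct(X,Z)=\min\{\ta(Z),r\}$. Moreover, $Z$ is $k$-Du Bois exactly when $\ta(Z)\geq r+k$, and $k$-rational exactly when $\ta(Z)>r+k$ \cite{MP2,CDMO,CDM}. There is also a spectrum, due to Dimca, Maisonobe and Saito \cite{DMS}. At an isolated Du Bois singularity its smallest element is $\ta_x(Z)-r+1$ \cite[Thm.~1.1]{Di}.

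These invariants are less closely tied to the topology of $Z$ when $r>1$. Dirks, Olano and Raychaudhury \cite{DOR2} observed this for the property of being a rational homology manifold. In families, the difficulty is that the spectrum is computed from a function on an auxiliary complete intersection of dimension $\dim Z+1$, as in \cite{ES}. The Milnor number of that space may jump while the Milnor number of $Z$ stays fixed. Dirks proved that the spectrum is constant in Whitney equisingular families, under the further assumption that the Verdier specialization is locally constant along the parameter space \cite[Thm.~1.3]{Di}. He asked whether this assumption is automatic, and whether constancy of $\mu$ alone forces the spectrum, or at least the minimal exponent, to be constant \cite[Rmk.~1.5]{Di}.

Our first result is a positive answer for the minimal exponent of Du Bois singularities. By a \emph{family} over a variety $T$ we mean a closed subscheme $\cZ\subseteq X\times T$, locally defined by $r$ equations, whose fibers $Z_t$ are reduced of pure codimension $r$.

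\begin{intro-theorem}\label{thm-mu}
Let $\cZ$ be a family over a connected variety $T$, with a section $t\mapsto x_t$ such that each $Z_t$ has an isolated singularity at $x_t$. Assume that $\mu(Z_t,x_t)$ is independent of $t$, and that one of the germs $(Z_t,x_t)$ is Du Bois. Then $\ta_{x_t}(Z_t)$ is independent of $t$, and so is the smallest spectral number.
\end{intro-theorem}

We deduce this from a statement that allows arbitrary singular loci. For a function $h$, let $\varphi_h$ be the vanishing cycle functor, with all monodromy eigenvalues included. Thus $\varphi_h\QQ_Z=0$ means that the Milnor fiber of $h|_Z$ at every point of $Z\cap\{h=0\}$ has the rational cohomology of a point.

\begin{intro-theorem}\label{thm-main}
Let $Z\subseteq X$ be a reduced local complete intersection of pure codimension $r$, and let $h\in\shO_X(X)$ define a smooth hypersurface $H$. Assume that $\varphi_h\QQ_Z=0$ and that $Z\setminus H$ is Du Bois. Then
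\[ \ta(Z\cap H)\geq \ta(Z\setminus H),\]
where the left side is computed in $H$. Consequently, for every $x\in Z\cap H$ and every sufficiently small neighborhood $U$ of $x$,
\[ \ta_x(Z\cap H)=\ta_x(Z)=\ta\big((Z\cap U)\setminus H\big).\]
\end{intro-theorem}

The restriction theorem \cite[Thm.~1.2]{CDMO} and Chen's inversion of adjunction \cite{Ch} pass information from $Z\cap H$ to $Z$. Theorem~\ref{thm-main} goes in the other direction, under a hypothesis on $h$ that is purely topological. It has the following consequences.

\begin{intro-corollary}\label{cor-top}
Let $Z\subseteq X$ be a reduced local complete intersection of pure codimension $r$.
\begin{enumerate}
\item If $a\geq r$, the conormal variety of each irreducible component of $\{x\in Z\mid \ta_x(Z)<a\}$ is a component of the characteristic variety of $\cH^r_Z(\shO_X)$.
\item If $Z$ is Du Bois, then $x\mapsto\ta_x(Z)$ is constant on the strata of every Whitney stratification of $Z$ with connected strata.
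\end{enumerate}
Moreover, if a proper family over a connected variety is a topological fiber bundle and has a Du Bois fiber, then all its fibers have the same minimal exponent.
\end{intro-corollary}

The remaining parts of Dirks's question have negative answers, even under the Whitney conditions.

\begin{intro-theorem}\label{thm-ex}
There are Whitney equisingular, $\mu$-constant families of isolated complete intersection singularities of codimension two of the following kinds:
\begin{enumerate}
\item in each positive dimension, a family in which the log canonical threshold, and hence the minimal exponent, is not constant;
\item a family of rational fourfold singularities in which the second smallest spectral number, counted with multiplicity, is not constant.
\end{enumerate}
\end{intro-theorem}

\begin{remark*}
In the families of (1), the minimal exponent of the general member tends to $r-\frac12$ as the dimension grows. We do not know whether the hypothesis $\ta\geq r$ in Theorems~\ref{thm-mu} and~\ref{thm-main} can be weakened to $\ta\geq r-\frac12$.
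\end{remark*}

The proof of Theorem~\ref{thm-main} uses a filtration with two indices, one for $Z$ and one for $H$. It is an instance of the multi-indexed $V$-filtrations of Sabbah \cite{Sab} and of Davis and Yang \cite{DY}. The idea of relating such filtrations to the Hodge filtration is also in \cite{DY}. We construct what we need directly from a log resolution. The filtration jumps along lines in the plane, and a drop of the minimal exponent along $H$ comes from a slanted line that contributes to the generator $\delta$ of the graph module. The new argument has two steps. The absence of vanishing cycles lets us split off the slanted part of $\delta$. We then show that this part lies in the lowest piece of the Hodge filtration, where log canonicity forces it to vanish.

We end by settling a related question. For $Z=V(f_1,\dots,f_r)$, put $g=\sum y_if_i$ and $U=X\times(\Aff^r\setminus\{0\})$. It is conjectured in \cite[\S5]{DOR2} that the Bernstein--Sato polynomial $b_g(s)$ divides $(s+r)\,b_{g|_U}(s)$. Example~\ref{ex-bs} shows that this fails for the cone over an elliptic quartic curve.

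\medskip

\noindent\textbf{Plan of the paper.} Section~\ref{sec-prelim} collects facts on $V$-filtrations and minimal exponents. In Section~\ref{sec-main}, we treat the Du Bois property in \S\ref{ss-db} and construct the filtration with two indices in \S\ref{ss-two}. Theorem~\ref{thm-main} is proved in \S\ref{ss-proof}, and Theorem~\ref{thm-mu} and Corollary~\ref{cor-top} in \S\ref{ss-fam}. Section~\ref{sec-ex} contains the examples.

\section{Preliminaries}\label{sec-prelim}

We use left $\Dmod$-modules, and identify quasi-coherent sheaves on an affine variety with their global sections. In this section $X$ is affine and $Z$ is defined by a regular sequence $f_1,\dots,f_r$.

\subsection{V-filtration}\label{ss-V}
The direct image of $\shO_X$ under the graph embedding of $f$ in $X\times\Aff^r_t$ is
\[ B_f=\bigoplus_{\beta}\shO_X\de_t^\beta\delta_f,\qquad\text{with}\qquad F_pB_f=\bigoplus_{|\beta|\leq p}\shO_X\de_t^\beta\delta_f.\]
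Put $s=-\sum\de_{t_i}t_i$ and $\theta=\sum t_i\de_{t_i}=-s-r$. We index the Kashiwara--Malgrange filtration $V^\bullet B_f$ along $t=0$ so that $s+\lambda$ is nilpotent on $\Gr_V^\lambda B_f$. We need two consequences of the description of restriction functors in \cite{CD,CDS}; see also \cite[\S\S1--2]{DOR2}.
\begin{enumerate}
\item[(V1)] The map $(t_i)_i\colon\Gr_V^\lambda B_f\to\bigoplus_i\Gr_V^{\lambda+1}B_f$ is injective for all $\lambda$. For $\lambda\neq0$ this holds because $s$ is invertible, and for $\lambda=0$ the kernel is $\cH^0_Z(\shO_X)=0$.
\item[(V2)] The kernel $\cK$ of $(\de_{t_i})_i\colon\Gr_V^rB_f\to\bigoplus_i\Gr_V^{r-1}B_f$ is the regular holonomic $\Dmod_X$-module corresponding to the perverse sheaf $\CC_Z[n-r]$.
\end{enumerate}

We will use the uniqueness of the $V$-filtration over several rings, so we state it abstractly. Let $A$ be a Noetherian $\CC$-algebra, and let $N$ be an $A[s]$-module with an $A$-linear automorphism $t$ such that $ts=(s+1)t$. A \emph{$V$-filtration over $A$} on $N$ is an exhaustive, decreasing, discrete and left continuous $\QQ$-indexed filtration by finitely generated $A[s]$-submodules, such that $tV^\lambda=V^{\lambda+1}$ and $s+\lambda$ is nilpotent on $\Gr_V^\lambda$. It induces $V$-filtrations on the submodules stable under $t^{\pm1}$ and on the corresponding quotients.

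\begin{lemma}\label{lem-unique}
Let $N$ and $N'$ carry $V$-filtrations over $A$. Every $A[s]$-linear map $N\to N'$ commuting with $t$ preserves them. In particular, a $V$-filtration over $A$ is unique.
\end{lemma}
\begin{proof}
By finite generation, $V^\lambda N$ maps into $V^cN'$ for some $c$. Suppose $c<\lambda$. The induced map to $\Gr_V^cN'$ kills $tV^\lambda N=V^{\lambda+1}N$. Since $s+c$ is bijective on $V^\lambda N/V^{\lambda+1}N$ and nilpotent on $\Gr^c_VN'$, that map is zero. We conclude by discreteness.
\end{proof}

Let $W=X\times\Aff^{r-1}_u$ and $M=B_f[t_r^{-1}]$. The formulas $u_i=t_i/t_r$ and $\de_{u_i}=t_r\de_{t_i}$, for $i<r$, make $M$ a $\Dmod_W[s]$-module on which $t_r$ is $\Dmod_W$-linear. Note that
\begin{equation}\label{eq-ops}
t_i\in t_r\shO_W\quad\text{and}\quad\de_{t_i}\in t_r^{-1}\Dmod_W[s]\qquad(1\leq i\leq r).
\end{equation}

\begin{lemma}\label{lem-chart}
The modules $V^\lambda M=\bigcup_jt_r^{-j}V^{\lambda+j}B_f$ form a $V$-filtration over $\Dmod_W$. If an element of $B_f$ lies in the analogous module $V^\lambda(B_f[t_i^{-1}])$ for every $i$, then it lies in $V^\lambda B_f$.
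\end{lemma}
\begin{proof}
In the first assertion only finite generation needs comment. For $j\gg0$ we have $V^{\lambda+j+1}B_f=\sum t_iV^{\lambda+j}B_f$, so $V^\lambda M$ is finitely generated over the ring generated by $\Dmod_W[s]$ and $t_r$. We may omit $t_r$, because $t_r-f_r$ acts locally nilpotently.

For the second assertion, suppose the element has a nonzero class in $\Gr_V^cB_f$ with $c<\lambda$. This class is killed by a power of each $t_i$, which contradicts (V1).
\end{proof}

\subsection{The minimal exponent}
We use the following facts from \cite{CDMO}. The minimal exponent of a smooth or empty subscheme is $+\infty$.
\begin{enumerate}
\item[(M1)] Let $k\geq0$ be an integer and $a\in(r+k,r+k+1]$ a rational number. Then $\ta(Z)\geq a$ if and only if $\delta_f\in V^rB_f$ and $F_{k+1}B_f\subseteq V^{a-k-1}B_f$. In that case $F_kB_f\subseteq V^rB_f$.
\item[(M2)] We have $\lct(X,Z)=\min\{\ta(Z),r\}$, and $\ta(Z)-r$ does not depend on the embedding.
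\item[(M3)] If $H$ is a smooth hypersurface containing no component of $Z$, then $\ta_x(Z\cap H)\leq\ta_x(Z)$. In a family, $(x,t)\mapsto\ta_x(Z_t)$ is lower semicontinuous and takes finitely many values. Over a smooth base, it equals $\ta_{(x,t)}(\cZ)$ for general $t$.
\item[(M4)] Let $F_0\cH^r_Z(\shO_X)$ be the lowest piece of the Hodge filtration. It is contained in the submodule $E_0\cH^r_Z(\shO_X)=\shO_X\cdot[1/f_1\cdots f_r]$ of elements killed by the ideal of $Z$. Equality holds if and only if $\ta(Z)\geq r$, and by \cite{MP2} this means that $Z$ is Du Bois.
\end{enumerate}

\section{Main Results}\label{sec-main}

Theorem~\ref{thm-main} is local near a point of $Z_0=Z\cap H$. In \S\S\ref{ss-db}--\ref{ss-proof} we therefore assume that $X$ is affine with global \'etale coordinates, that $H$ is irreducible, and that $Z=V(f_1,\dots,f_r)$ is reduced. We also assume throughout these subsections that
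\[\varphi_h\QQ_Z=0.\]

\subsection{The Du Bois property}\label{ss-db}
We start with the part that follows from Saito's theory of non-characteristic restriction.

\begin{proposition}\label{prop-db}
The scheme $Z_0$ is reduced of pure codimension $r$ in $H$. If $Z\setminus H$ is Du Bois, then $Z_0$ is Du Bois and the pair $(X,rZ+H)$ is log canonical.
\end{proposition}
\begin{proof}
The Milnor fibers of $h|_Z$ are nonempty, so $H$ contains no component of $Z$. At a general point of a component of $Z_0$, cutting by a transversal slice shows that the Euler characteristic of the Milnor fiber is the multiplicity of that component. Hence $Z_0$ is generically reduced. Being Cohen--Macaulay, it is reduced.

Let $\cN=\cH^r_Z(\shO_X)$. It corresponds to the dual of $\CC_Z[n-r]$, so $\varphi_h\cN=0$. Its $V$-filtration along $H$ is therefore given by $V^1\cN=\cN$ and $V^{>1}\cN=V^2\cN$. By the axioms for Hodge modules \cite[3.2.1]{Sa1}, multiplication by $h$ is a filtered isomorphism $V^1\cN\to V^2\cN$. Thus $\cN/F_0\cN$ has no $h$-torsion. If $Z\setminus H$ is Du Bois, then $[1/f_1\cdots f_r]$ lies in $F_0\cN$ away from $H$, and hence everywhere.

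By base change and non-characteristic restriction \cite[(4.4.3), Lem.~2.25]{Sa2}, the module $\cN/h\cN$ with the quotient filtration is isomorphic to $\cH^r_{Z_0}(\shO_H)$ with its Hodge filtration. The part of $\cN/h\cN$ killed by $f_1,\dots,f_r$ is generated by the class of $[1/f_1\cdots f_r]$. So $Z_0$ is Du Bois by (M4), and $(H,rZ_0)$ is log canonical by (M2). Inversion of adjunction \cite[\S9.5]{La} shows that $(X,rZ+H)$ is log canonical near $H$. Away from $H$ this holds by assumption.
\end{proof}

\begin{remark}
The same reasoning applies to $\cN/W_{n+r}\cN$, whose first nonzero Hodge piece determines the invariant $\HRH(Z)$ of \cite{DOR1}. It gives $\HRH_x(Z_0)=\HRH_x(Z)$, with no Du Bois hypothesis. It does not reach the fractional part of $\ta$, which is defined through the Verdier specialization and not through $\cN$.
\end{remark}

\subsection{A filtration with two indices}\label{ss-two}
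From now on we write $s_1$ for $s$. For a $\Dmod_W$-module $N$, put
\[ N\tw=N[h^{-1},s_2]\,h^{s_2},\qquad w\big(m(s_2)h^{s_2}\big)=h\,m(s_2+1)h^{s_2}.\]
The operator $w$ is a $\Dmod_W$-linear automorphism with $ws_2=(s_2+1)w$, and $w-h$ is locally nilpotent. If $N$ underlies a mixed Hodge module, then the Kashiwara--Malgrange filtration on $N\tw$ is a $V$-filtration over $\Dmod_W$ for the pair $(s_2,w)$. Each of its graded pieces is isomorphic to a direct summand of the nearby cycles $\psi_hN$.

Our main object is
\[\cM=M\tw,\qquad \delta=\delta_fh^{s_2}\in\cM.\]
It is a module over $R=\Dmod_W[s_1,s_2]$. We filter $R$ by order, with $s_1$ and $s_2$ of order one. Let $X^\circ=X\setminus\{f_rh=0\}$, and embed it in $W$ by $\iota(x)=(x,f_1/f_r,\dots,f_{r-1}/f_r)$. In the coordinates $(u,t_r)$, Malgrange's description of the graph module reads
\[\cM=\iota_+\big(\shO_{X^\circ}[s_1,s_2]f_r^{s_1}h^{s_2}\big),\]
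with $\delta$ corresponding to $f_r^{s_1}h^{s_2}$ and $t_r$ acting by $s_1\mapsto s_1+1$.

The closure of $\iota(X^\circ)$ is $Y=\{f_i=u_if_r,\ i<r\}$, a chart of the blow-up of $X$ along $Z$. It is a complete intersection. The function $f_r$ cuts out the reduced divisor $Z\times\Aff^{r-1}$ on $Y$, and the complement of this divisor is smooth. Hence $Y$ is normal.

Choose a projective log resolution $\pi\colon\widetilde Y\to Y$ of $\{f_rh=0\}$ that is an isomorphism over the locus where $Y$ is smooth and this divisor has simple normal crossings \cite[Thm.~10.45]{Ko}. We regard $\pi$ as a map to $W$. Let $E=\sum E_i$ be the reduced complement of $X^\circ$ in $\widetilde Y$. Put
\[p_i=\ord_{E_i}(f_r),\qquad q_i=\ord_{E_i}(h),\]
and let $\nu_i$ be the log discrepancy of $E_i$ over $X$. Then $(p_i,q_i)\neq(0,0)$, and $p_i$ is also the order of the ideal of $Z$ along $E_i$. The closed set
\begin{equation}\label{eq-Sigma}
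\Sigma=\bigcup_{p_iq_i>0}\pi(E_i)
\end{equation}
lies in $(Z_0)_{\rm sing}\times\Aff^{r-1}$. By Proposition~\ref{prop-db}, it is nowhere dense in $Z_0\times\Aff^{r-1}$.

\begin{lemma}\label{lem-coprime}
Let $S$ be a polynomial ring over $\CC$, let $N$ be a torsion-free $S$-module, and let $N'\subseteq N$ be a flat submodule. Let $P,Q\in S$ be nonzero with no common factor. If $m\in N$ and $Pm,Qm\in N'$, then $m\in N'$.
\end{lemma}
\begin{proof}
By flatness, $Q$ acts injectively on $N'/PN'$. The equality $Q(Pm)=P(Qm)$ thus gives $Pm\in PN'$. Now cancel $P$.
\end{proof}

\begin{proposition}\label{prop-V}
There are finitely generated $R$-submodules $\cV^{a,b}\subseteq\cM$, for $(a,b)\in\QQ^2$, each with an exhaustive filtration $F_0\subseteq F_1\subseteq\cdots$ compatible with that of $R$, such that:
\begin{enumerate}
\item They decrease in $a$ and $b$, exhaust $\cM$, and depend only on the integers $\lceil ap_i+bq_i\rceil$. Moreover $t_r\cV^{a,b}=\cV^{a+1,b}$ and $w\cV^{a,b}=\cV^{a,b+1}$.
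\item Both $\cV^{a,b}$ and $\Gr^F\cV^{a,b}$ are free over $\CC[s_1,s_2]$. For $a'\leq a$ and $b'\leq b$, the inclusion $\cV^{a,b}\subseteq\cV^{a',b'}$ is strict for $F$.
\item The quotient $\cV^{a',b'}/\cV^{a,b}$ is killed by a product of polynomials
\[p_is_1+q_is_2+c,\qquad c\in\ZZ,\quad a'p_i+b'q_i\leq c<ap_i+bq_i.\]
Over an open subset of $W$, only those $i$ for which $\pi(E_i)$ meets that subset are needed.
\item $F_0\cV^{a,b}=\{\phi\,\delta\mid\phi\in\shO(X^\circ),\ \ord_{E_i}(\phi)+\nu_i\geq ap_i+bq_i\text{ for all }i\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We pass between left and right modules using the coordinates on $X$ and $W$. For a divisor $D$ supported on $E$, consider the complex
\[C(D)=\Omega_{\widetilde Y}^{n+\bullet}(\log E)(-D)\otimes_{\shO_{\widetilde Y}}\pi^*R\]
in degrees $-n,\dots,0$. Its differential is $\nabla+s_1\,d\log f_r+s_2\,d\log h$, where $\nabla$ comes from the connection on the transfer module $\pi^*\Dmod_W$. Define $F_pC(D)$ by using $F_{p-j}R$ in degree $-j$.

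Let $K(D)$ be the \v{C}ech complex, for a finite affine cover of $\widetilde Y$, of the Rees complex $\bigoplus_pF_pC(D)\hbar^p$. It is a bounded complex of nonnegatively graded free modules over
\[S=\CC[\hbar,\sigma_1,\sigma_2],\qquad\sigma_j=\hbar s_j.\]
Put $D_{a,b}=\sum\lceil ap_i+bq_i\rceil E_i$ and $K^{a,b}=K(D_{a,b})$.

\emph{Freeness.} We claim that $K^{a,b}/(\hbar,\sigma_1,\sigma_2)$ has cohomology only in degree zero. Up to isomorphism, this complex depends only on $(a,b)$ modulo $\ZZ^2$, so we may take $a,b>0$. By \cite[Props.~6.1 and 7.1]{MP1}, the complex $\Omega^{n+\bullet}_{\widetilde Y}(\log E)(-D_{a,b})\otimes\Dmod_{\widetilde Y}$, with the connection twisted by $f_r^{-a}h^{-b}$, is a filtered resolution of $\omega_{\widetilde Y}(*E)f_r^{-a}h^{-b}$. The latter is a filtered direct summand of a mixed Hodge module. Hence $K^{a,b}/(\sigma_1+a\hbar,\sigma_2+b\hbar)$ is the Rees complex of its filtered direct image under $\pi$. This direct image is strict \cite[Thm.~2.14]{Sa2}. It is concentrated in degree zero, because $\iota$ is an affine embedding. Setting $\hbar=0$ proves the claim.

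By the graded Nakayama lemma, $K^{a,b}$ has cohomology only in degree zero, and $H^0K^{a,b}$ is free over $S$. So $H^0K^{a,b}$ is the Rees module of a filtered $R$-module $(\cV^{a,b},F)$. Setting $\hbar=1$ and $\hbar=0$ shows that $\cV^{a,b}$ and $\Gr^F\cV^{a,b}$ are free. The module $\cV^{a,b}$ is finitely generated because $\pi$ is proper. Also $F_0\cV^{a,b}=H^0(\widetilde Y,\omega_{\widetilde Y}(E-D_{a,b}))$, which is (4).

\emph{Comparison.} The quotient $C(D_{a',b'})/C(D_{a,b})$ is a successive extension of complexes $C(D)/C(D+E_i)$, where the coefficient $c$ of $E_i$ in $D$ lies in the range given in (3). Choose local coordinates adapted to $E$, with $E_i=\{y_1=0\}$. The Rees complex of $C(D)/C(D+E_i)$ is then a Koszul complex. The operator attached to $y_1\de_{y_1}$ is multiplication by the residue
\[\ell=p_i\sigma_1+q_i\sigma_2+c\hbar.\]
Thus $\ell$ kills the cohomology sheaves, and a power of $\ell$ kills the hypercohomology.

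It follows that the kernel and cokernel of $H^0K^{a,b}\to H^0K^{a',b'}$ are killed by a product of such forms. The kernel is zero by freeness. None of the forms is a multiple of $\hbar$, so the cokernel has no $\hbar$-torsion by Lemma~\ref{lem-coprime}. This is the strictness in (2). We also obtain (3), since the construction commutes with restriction to affine open subsets of $W$.

Finally, the union of the complexes $C(D_{a,b})$ computes the direct image under $\iota$, so the union of the $\cV^{a,b}$ is $\cM$. The operators $t_r$ and $w$ map $C(D_{a,b})$ isomorphically onto $C(D_{a+1,b})$ and $C(D_{a,b+1})$. This gives (1).
\end{proof}

Call a polynomial \emph{transverse} if it is a product of linear polynomials that all involve $s_2$. A transverse polynomial has no common factor with a nonzero element of $\CC[s_1]$, and its top degree part is again transverse. By Proposition~\ref{prop-V}(3),
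\begin{equation}\label{eq-transverse}
\cV^{a,b'}/\cV^{a,b}\ \text{ is killed by a transverse polynomial whenever } b'\leq b.
\end{equation}
We now compare $\cV$ with the usual $V$-filtrations.

\begin{lemma}\label{lem-compare}
Let $a,b\in\QQ$.
\begin{enumerate}
\item $\cV^{a,b}[h^{-1}]=\bigcup_{b'}\cV^{a,b'}=(V^aM)\tw$.
\item As $b$ varies, the images of the $\cV^{a,b}$ in $(\Gr_V^aM)\tw$ form its $V$-filtration over $\Dmod_W$.
\item If $m\in B_f$ and $mh^{s_2}\in\cV^{a,1}$, then $m|_H\in V^a(B_{f|_H}[t_r^{-1}])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first equality holds because $w$ and $h$ commute, preserve $\cV^{a,b}$, and differ by a locally nilpotent operator. Over $\{h\neq0\}$, only indices with $q_i=0$ occur in Proposition~\ref{prop-V}(3). Hence the modules $\cV^{a,b}[h^{-1}]$, as $a$ varies, form a $V$-filtration on $\cM$ over $\Dmod_W[h^{-1},s_2]$ for the pair $(s_1,t_r)$. So do the modules $(V^aM)\tw$. Now apply Lemma~\ref{lem-unique}.

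(2) The images are exhaustive by (1). They are finitely generated over $\Dmod_W[s_2]$ because $s_1+a$ is nilpotent on them. For small $\epsilon>0$, the quotient $\cV^{a,b}/\cV^{a,b+\epsilon}$ is killed by a product of forms $p_i(s_1+a)+q_i(s_2+b)$ with $q_i>0$. So $s_2+b$ is nilpotent on the graded piece of index $b$.

(3) The module $M'=M[h^{-1}]/M$ is the direct image of $B_{f|_H}[t_r^{-1}]$ under the inclusion $H\times\Aff^{r-1}\subseteq W$, with $m|_H$ corresponding to the class of $h^{-1}m$. The direct image of the filtration of Lemma~\ref{lem-chart} is a $V$-filtration on $M'$ over $\Dmod_W$.

Let $\rho\colon\cM\to M'$ be evaluation at $s_2=-1$. The quotient $\cV^{a,1}/\cV^{a+\epsilon,1}$ is killed by a product of forms $p_i(s_1+a)+q_i(s_2+1)$ with $p_i>0$. Therefore the modules $\rho(\cV^{a,1})$ form a $V$-filtration on their union. Lemma~\ref{lem-unique} gives $\rho(\cV^{a,1})\subseteq V^aM'$, and $\rho(mh^{s_2})$ is the class of $h^{-1}m$.
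\end{proof}

\subsection{Restriction without vanishing cycles}\label{ss-proof}
Let $\cL=\cK\boxtimes\shO_{\Aff^{r-1}}$. By (V2), this $\Dmod_W$-module corresponds to the shifted constant sheaf on $Z\times\Aff^{r-1}$. The hypothesis $\varphi_h\QQ_Z=0$ enters the main argument through the next lemma.

\begin{lemma}\label{lem-noquot}
Let $\cC$ be a $\Dmod_W[s_2]$-module supported on the set $\Sigma$ of \eqref{eq-Sigma}. Then every $\Dmod_W[s_2]$-linear map $\gamma\colon V^1(\cL\tw)\to\cC$ is zero.
\end{lemma}
\begin{proof}
Let $e$ belong to a finite set of generators of $V^1$. We have
\[w^Ne=\sum_j\binom Njh^{N-j}(w-h)^je.\]
The elements $(w-h)^je$ lie in $V^1$, and only finitely many are nonzero. Their images in $\cC$ are killed by a fixed power of $h$, since $h$ vanishes on $\Sigma$. So $\gamma(w^Ne)=0$ for $N\gg0$, and $\gamma$ vanishes on $V^{N+1}$.

Suppose that $b\geq1$ and that $\gamma$ vanishes on $V^{>b}$. Then $\gamma(V^b)$ is a quotient of $\Gr_V^b$, hence of $\psi_h\cL$. Since $\varphi_h\QQ_Z=0$, the module $\psi_h\cL$ corresponds to $\CC_{Z_0\times\Aff^{r-1}}[n-2]$. The quotient corresponds to a perverse sheaf $\mathcal P$ supported on $\Sigma$, and $\dim\Sigma<n-2$. Thus
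\[\Hom(\CC_{Z_0\times\Aff^{r-1}}[n-2],\mathcal P)=H^{-(n-2)}(\Sigma,\mathcal P)=0,\]
and so $\gamma(V^b)=0$. We conclude by descending induction on $b$.
\end{proof}

\begin{proposition}\label{prop-key}
Let $k\geq0$ be an integer and $a\in(r+k,r+k+1]$ a rational number. If $\ta(Z\setminus H)\geq a$, then
\[\de_t^\beta\delta\in\cV^{a-k-1,1}\quad\text{for all }|\beta|\leq k+1.\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-db}, we have
\begin{equation}\label{eq-lc}
\nu_i\geq rp_i+q_i\quad\text{for all }i.
\end{equation}
Hence $\delta\in F_0\cV^{r,1}$. We argue by induction on $k$, and so may assume that
\begin{equation}\label{eq-ind}
\de_t^\beta\delta\in\cV^{r,1}\quad\text{for all }|\beta|\leq k.
\end{equation}
Indeed, we have just seen this for $k=0$, and for $k>0$ it is the proposition with $(k,a)$ replaced by $(k-1,r+k)$. It remains to treat $|\beta|=k+1$. Consider the elements of $\CC[s_1]$
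\[P_j=\theta(\theta-1)\cdots(\theta-j+1)=\sum_{|\beta|=j}\frac{j!}{\beta!}\,t^\beta\de_t^\beta,\qquad P=P_{k+1}.\]
The main task is to prove that $P\delta\in\cV^{a,1}$.

\smallskip
\emph{Step 1: the torsion along $H$.} Put
\[\cE=\cV^{r,1}/\cV^{a,1},\qquad\cT=\ker(\cE\to\cE[h^{-1}]).\]
The $R$-module $\cT$ is finitely generated, so Lemma~\ref{lem-compare}(1) gives $\cT\subseteq\cV^{a,b}/\cV^{a,1}$ for some $b\leq1$. We fix such a $b$. By \eqref{eq-transverse}, $\cT$ is killed by a transverse polynomial $\Pi$.

Over $W\setminus\Sigma$, only indices with $p_iq_i=0$ occur in Proposition~\ref{prop-V}(3). There $\cT$ is killed by a nonzero polynomial in $s_2$ and, being contained in $\cE$, by a nonzero polynomial in $s_1$. By Lemma~\ref{lem-coprime} it vanishes there. So $\cT$ is supported on $\Sigma$.

\smallskip
\emph{Step 2: the class of $\delta$ away from $H$.} By Lemma~\ref{lem-compare}(1), the decomposition into generalized eigenspaces of $\theta$ is
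\[\cE[h^{-1}]=\bigoplus_{r\leq\lambda<a}(\Gr_V^\lambda M)\tw,\]
with eigenvalue $\lambda-r$ on the summand of index $\lambda$. The operators $\de_{u_i}=t_r\de_{t_i}$ kill the image of $\cK$ in $\Gr^r_VM$. So for $0\leq j\leq k$, the map $\kappa\mapsto t_r^j\kappa$ extends to a $\Dmod_W$-linear map $\cL\to\Gr_V^{r+j}M$. Let $\cL_j$ be its image, on which $\theta$ acts as $j$. Put
\[\Lambda=\bigoplus_{j=0}^kV^1(\cL_j\tw)\subseteq\cE[h^{-1}].\]
Then $P\Lambda=0$. By Lemma~\ref{lem-unique}, the $j$-th summand of $\Lambda$ is a quotient of $V^1(\cL\tw)$. By the same lemma, it equals the intersection of $\cL_j\tw$ with $V^1\big((\Gr_V^{r+j}M)\tw\big)$.

The image of $\cE$ in $\cE[h^{-1}]$ is stable under the projections onto the summands, which are polynomials in $\theta$. Applying Lemma~\ref{lem-compare}(2) to $\cV^{r+j,1}\subseteq\cV^{r,1}$, we see that this image contains $\Lambda$.

We claim that the class of $\delta$ in $\cE[h^{-1}]$ lies in $\Lambda$. By (M1), applied on $X\setminus H$, and the formula for $P$, this class is killed by $P$. So it has the form $\sum_{j=0}^k\delta_j$ with $\theta\delta_j=j\delta_j$. By \eqref{eq-ind} and \eqref{eq-ops}, we have $P_j\delta\in\cV^{r+j,1}$ for $j\leq k$. The class of $P_j\delta$ in $(\Gr_V^{r+j}M)\tw$ is $j!\,\delta_j$, which therefore lies in $V^1$ by Lemma~\ref{lem-compare}(2).

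On $X\setminus H$ we also have $F_kB_f\subseteq V^rB_f$ and $F_{k+1}B_f\subseteq V^{>r-1}B_f$. So $\de_t^\beta\delta_f$ defines an element of $\cK[h^{-1}]$ for $|\beta|\leq k$. The formula for $P_j$ now gives $\delta_j\in\cL_j\tw$, and the claim follows.

\smallskip
\emph{Step 3: splitting off the torsion.} Define a map $\Lambda\to\cT/P\cT$ by lifting an element to $\cE$ and multiplying by $P$. It is well defined and $\Dmod_W[s_2]$-linear. By Steps 1 and 2 and Lemma~\ref{lem-noquot}, it is zero. Applying this to the class of $\delta$, we find $J\in\cV^{r,1}\cap\cV^{a,b}$ with
\begin{equation}\label{eq-J}
P(\delta-J)\in\cV^{a,1},\qquad\Pi J\in\cV^{a,1}.
\end{equation}

\smallskip
\emph{Step 4: the torsion part vanishes.} We may change $J$ by elements of $\cV^{a,1}$. Do this so that $J\in F_p\cV^{r,1}$ with $p\geq0$ as small as possible. Suppose $p>0$, and let $\overline J$ be the class of $J$ in $\Gr_p^F\cV^{r,1}$. Since $\delta\in F_0\cV^{r,1}$, taking symbols in \eqref{eq-J} and using strictness gives
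\[s_1^{k+1}\,\overline J\in\Gr^F\cV^{a,1},\qquad\overline\Pi\,\overline J\in\Gr^F\cV^{a,1},\]
where $\overline\Pi$ is the top degree part of $\Pi$. By Proposition~\ref{prop-V}(2) and Lemma~\ref{lem-coprime}, we get $\overline J\in\Gr^F_p\cV^{a,1}$. This contradicts the choice of $p$.

Hence $J=\phi\delta\in F_0\cV^{r,1}$ for some $\phi\in\shO(X^\circ)$. By strictness of $\cV^{a,b}\subseteq\cV^{r,b}$, we also have $J\in F_0\cV^{a,b}$. The prime divisors of $Y$ outside $X^\circ$ are the strict transform of $H$, with $(p_i,q_i,\nu_i)=(0,1,1)$, and the components of $Z\times\Aff^{r-1}$, with $(p_i,q_i,\nu_i)=(1,0,r)$. By Proposition~\ref{prop-V}(4), $\phi$ has no pole along the former, and has order at least $a-r>k$ along the latter. Since $Y$ is normal, $\phi\in f_r^{k+1}\shO(Y)$. Now \eqref{eq-lc} gives
\[\ord_{E_i}(\phi)+\nu_i\geq(k+1+r)p_i+q_i\geq ap_i+q_i\quad\text{for all }i.\]
So $J\in\cV^{a,1}$, and $P\delta\in\cV^{a,1}$ by \eqref{eq-J}.

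\smallskip
\emph{Step 5: conclusion.} Let $|\beta|=k+1$. By \eqref{eq-ops},
\[(\theta+1)\cdots(\theta+k+1)\,\de_t^\beta\delta=\de_t^\beta P\delta\in\cV^{a-k-1,1}.\]
By (M1) on $X\setminus H$ and Lemma~\ref{lem-compare}(1), we also have $\de_t^\beta\delta\in\cV^{a-k-1,b'}$ for some $b'\leq 1$. So \eqref{eq-transverse} provides a transverse polynomial that multiplies $\de_t^\beta\delta$ into $\cV^{a-k-1,1}$. Lemma~\ref{lem-coprime} gives $\de_t^\beta\delta\in\cV^{a-k-1,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-db} gives $\ta(Z_0)\geq r$, that is, $\delta_{f|_H}\in V^rB_{f|_H}$. Let $a$ be a rational number with $r<a\leq\ta(Z\setminus H)$, and choose $k$ with $a\in(r+k,r+k+1]$. By Proposition~\ref{prop-key} and Lemma~\ref{lem-compare}(3),
\[F_{k+1}B_{f|_H}\subseteq V^{a-k-1}\big(B_{f|_H}[t_r^{-1}]\big).\]
Permuting the equations gives the same inclusion with any $t_i$ in place of $t_r$. By Lemma~\ref{lem-chart}, we get $F_{k+1}B_{f|_H}\subseteq V^{a-k-1}B_{f|_H}$, so $\ta(Z_0)\geq a$ by (M1). This proves the inequality.

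If $U$ is a small enough neighborhood of $x$, then (M3) and the inequality on $U$ give
\[\ta_x(Z_0)\leq\ta_x(Z)=\ta(Z\cap U)\leq\ta\big((Z\cap U)\setminus H\big)\leq\ta_x(Z_0).\qedhere\]
\end{proof}

\subsection{Families and stratifications}\label{ss-fam}
Any two points of a connected variety are joined by a chain of irreducible curves. Pulling back to their normalizations, one at a time, reduces our assertions about families to the case where $T$ is a smooth connected curve. Then $\cZ$ is flat over $T$, and is a reduced local complete intersection of codimension $r$ in $X\times T$. For $t_0\in T$, we let $h$ be a local coordinate centered at $t_0$.

\begin{proof}[Proof of Theorem~\ref{thm-mu}]
Put $d=n-r$. Near $x_{t_0}$, the perverse sheaf $\varphi_h\QQ_{\cZ}[d]$ is supported at that point. So the Milnor fiber of $h|_{\cZ}$ there has reduced cohomology only in degree $d$. This fiber is the intersection of $Z_t$ with a small ball $B$, for $t\neq t_0$ close to $t_0$. Smoothing its singular points produces the Milnor fiber of $(Z_{t_0},x_{t_0})$. Comparing Euler characteristics gives
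\begin{equation}\label{eq-mu}
\dim\widetilde H^d(Z_t\cap B,\QQ)=\mu(Z_{t_0},x_{t_0})-\sum_{y\in Z_t\cap B}\mu(Z_t,y).
\end{equation}
A singular point has positive Milnor number \cite{Lo}. Constancy of $\mu$ therefore implies that the left side is zero, and that $x_t$ is the only singular point of $Z_t\cap B$. Thus, on a Zariski neighborhood $U$ of $(x_{t_0},t_0)$, we have $\varphi_h\QQ_{\cZ}=0$ and $\cZ$ is smooth away from the section.

Let $a$ be the value of $\ta_{x_t}(Z_t)$ for general $t$. By semicontinuity, $\ta_{x_t}(Z_t)\leq a$ for every $t$. In particular $a\geq r$, since one member is Du Bois. After shrinking $U$, the restriction inequality in (M3) gives $\ta((\cZ\cap U)\setminus\{h=0\})\geq a$. Theorem~\ref{thm-main} yields $\ta_{x_{t_0}}(Z_{t_0})=a$. The assertion on the spectrum follows from \cite[Thm.~1.1]{Di}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-top}]
The characteristic variety of $\cH^r_Z(\shO_X)$ is the singular support ${\rm SS}(\CC_Z)$. Let $S$ be a component of $\{\ta_x(Z)<a\}$, and suppose that its conormal variety is not contained in ${\rm SS}(\CC_Z)$. Near a general point $x\in S$, choose $h$ vanishing on $S$ with $dh(x)\neq0$ and $dh(x)\notin{\rm SS}(\CC_Z)$. After shrinking $X$, we have $\varphi_h\QQ_Z=0$ by \cite[\S8.6]{KS}, and $\ta(Z\setminus H)\geq a\geq r$. Theorem~\ref{thm-main} gives $\ta_x(Z)\geq a$, a contradiction. This proves (1).

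For a Whitney stratification, ${\rm SS}(\CC_Z)$ lies in the union of the conormal bundles of the strata. By (1), each set $\{\ta_x(Z)<a\}$ with $a\geq r$ is then a union of closures of strata, hence a union of strata. This proves (2).

For the last assertion, let $a$ be the value of $\ta(Z_t)$ for general $t$. By (M3) and properness, $\ta(Z_t)\leq a$ for all $t$, so $a\geq r$. The total space has minimal exponent at least $a$ over a punctured neighborhood of $t_0$. Local triviality gives $\varphi_h\QQ_{\cZ}=0$, and Theorem~\ref{thm-main} gives $\ta(Z_{t_0})=a$.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Jumps in equisingular families}
The two examples of this subsection prove Theorem~\ref{thm-ex}. Their equisingularity comes from the following standard observation.

\begin{lemma}\label{lem-whitney}
Give the coordinates of an affine space positive weights, and let $x$ be the tuple of coordinates of smallest weight. Let $Z_\lambda$ be defined by $r$ weighted homogeneous equations of fixed degrees, depending polynomially on $\lambda$. Assume that $Z_0$ has positive dimension and codimension $r$, is smooth away from $0$, and meets $\{x=0\}$ only at $0$. Then, near $\lambda=0$, the $Z_\lambda$ form a Whitney equisingular and $\mu$-constant family of isolated singularities.
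\end{lemma}
\begin{proof}
The assumptions persist for $|\lambda|\leq\epsilon$, by compactness of weighted projective space. On the compact subset $\{|x|=1,\ |\lambda|\leq\epsilon\}$ of the total space, there are tangent vectors $\de_\lambda+\xi$ with $|\xi|\leq C$. Scaling towards the origin gives such vectors with $|\xi|\leq C|x|$ at all points with $0<|x|\leq1$. This is Verdier's condition (w) along the $\lambda$-axis. It implies the Whitney conditions and topological triviality \cite{Ve}. Then \eqref{eq-mu} shows that $\mu$ is constant.
\end{proof}

\begin{example}[The log canonical threshold can jump]\label{ex-lct}
Let $m\geq2$ and $d=m+1$. Let $p$ and $q$ be general forms of degrees $d$ and $2d$ in $x_1,\dots,x_m$, and put
\[Z_\lambda=V(p+\lambda z,\ z^2+q)\subseteq\Aff^{m+1}.\]
These are the cones over Mori's degeneration of a hypersurface to a double cover \cite{Mo}. Lemma~\ref{lem-whitney} applies, with the $x_i$ of weight $1$ and $z$ of weight $d$.

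For small $\lambda\neq0$, eliminating $z$ identifies $Z_\lambda$ with $V(p^2+\lambda^2q)\subseteq\Aff^m$. This is a homogeneous isolated singularity of degree $2d$, so (M2) gives
\[\lct(\Aff^{m+1},Z_\lambda)=\ta(Z_\lambda)=1+\frac m{2d}=\frac32-\frac1{2d}.\]
For $\lambda=0$, take the monomial valuation in which the $x_i$ have value $2$ and $z$ has value $d$. Both equations have value $2d$, so
\[\lct(\Aff^{m+1},Z_0)=\ta(Z_0)\leq\frac{2m+d}{2d}=\frac32-\frac1d.\]
For curves, jumps of this kind can also be read off from the computations in \cite{MVV} for monomial curves with a plane semigroup.
\end{example}

\begin{example}[The second spectral number can jump]\label{ex-spec}
Let $p$ be a general cubic form and $q$ a general quartic form in $x_1,\dots,x_4$. Define $Z_\lambda\subseteq\Aff^6$ by
\[f_1=v^2+p(x)+\lambda x_1z,\qquad f_2=z^2+q(x).\]
Give $x_i,v,z$ the weights $2,3,4$, so that $f_1$ and $f_2$ have degrees $6$ and $8$. Lemma~\ref{lem-whitney} applies. The weights add up to $15>6+8$, so the singularities are rational \cite{Wa}. Thus $F_0B_f\subseteq V^2B_f$ and $F_1B_f\subseteq V^{>1}B_f$, and all spectral numbers exceed $1$. We show that the second smallest is at most $4/3$ for $\lambda=0$, and at least $11/8$ for small $\lambda\neq0$.

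For $1<\alpha<2$, the module $N=\bigoplus_{j\in\ZZ}\Gr_V^{\alpha+j}B_f$ is a summand of the Verdier specialization, supported on $\{0\}\times\Aff^2$. The Koszul complex of $t_1,t_2$ starting at $\Gr_V^\chi$ is filtered acyclic for $\chi>0$ \cite{CD,CDS}. As in \cite[Lem.~2.6]{Di}, it follows that $F_0N=0$ and that $F_1N$ is the free $\CC[t_1,t_2]$-module on $F_1\Gr_V^\alpha B_f$. Its rank is, by definition, the multiplicity of $\alpha$ in the spectrum. Hence
\begin{equation}\label{eq-count}
\#\{\text{spectral numbers}\leq\alpha\}=\dim F_1B_f/F_1V^{>\alpha}B_f.
\end{equation}
As the lowest Hodge piece, $F_1N$ is killed by the coordinates of $\Aff^6$ \cite[Lem.~3.2.6]{Sa1}.

We also use the hypersurface $g=y_1f_1+y_2f_2$, with graph coordinate $\tau$ and microlocal module $\widetilde B_g$. By \cite[\S3]{CDMO},
\begin{equation}\label{eq-micro}
\sum\phi_\beta\de_t^\beta\delta_f\in V^cB_f\iff\sum\phi_\beta y^\beta\de_\tau^{|\beta|}\delta_g\in V^c\widetilde B_g.
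\end{equation}
Here $\de_\tau V^c\widetilde B_g=V^{c-1}\widetilde B_g$, and $\delta_g\in V^c\widetilde B_g$ exactly on the open set where $\ta(g)\geq c$.

Let $\lambda=0$. For general $y$, the function $y_1f_1+y_2f_2$ is semi-quasihomogeneous with principal part $y_1(v^2+p)+y_2z^2$, so its minimal exponent is $7/3$. By (M3), $\ta_{(0,y)}(g)=7/3$ for general $y$. By \eqref{eq-micro}, no nonzero $\CC$-linear combination of $\de_{t_1}\delta_f$ and $\de_{t_2}\delta_f$ lies in $V^{>4/3}B_f$. So \eqref{eq-count} gives at least two spectral numbers $\leq4/3$.

Let $\lambda\neq0$. Now $f_1$ has an isolated singularity. Whenever $y_1\neq0$, the function $y_1f_1+y_2f_2$ is semi-quasihomogeneous with principal part $y_1f_1$, and has minimal exponent $15/6$ at the origin. Thus $\ta(g)\geq5/2$ on $\{y_1\neq0\}$, and $y_1^l\delta_g\in V^{5/2}\widetilde B_g$ for some $l$. By \eqref{eq-micro},
\begin{equation}\label{eq-d1}
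\de_{t_1}^lF_1B_f\subseteq V^{3/2-l}B_f.
\end{equation}

Grade $B_f$ by giving $\delta_f,\de_{t_1},\de_{t_2}$ the weights $0,-6,-8$. If $\xi$ is the weighted Euler field on $\Aff^6$, the grading operator is $\xi+6t_1\de_{t_1}+8t_2\de_{t_2}+14$. Suppose that an element of $F_1B_f$ of weight $e$ has a nonzero class $\eta\in\Gr_V^\alpha B_f$, with $1<\alpha<3/2$. The coordinates kill $\eta$, so $\xi\eta=-15\eta$ and
\[(8\theta-2t_1\de_{t_1})\eta=(e+1)\eta.\]
By \eqref{eq-d1}, $\eta$ is killed by $t_1^l\de_{t_1}^l=\prod_{j=0}^{l-1}(t_1\de_{t_1}-j)$. Since $\theta-\alpha+2$ is nilpotent, we get $8(\alpha-2)=e+1+2j$ for some integer $j\geq0$. So every homogeneous element of $F_1B_f$ of weight at least $-6$ lies in $V^{11/8}B_f$. These elements span a complement of $\CC\,\de_{t_2}\delta_f$. By \eqref{eq-count}, at most one spectral number is smaller than $11/8$.

The smallest spectral number is constant by Theorem~\ref{thm-mu}. Lee's formula \cite[Thm.~1.1]{Lee}, which applies for $\lambda\neq0$, gives its value as $9/8$.
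\end{example}

\subsection{Integer roots of the Bernstein--Sato polynomial}
We finish with the conjecture of \cite[\S5]{DOR2} stated in the introduction. Recall that $b_g(s)=(s+1)b_f(s)$ by \cite{Mu}, where $b_f(s)$ is the Bernstein--Sato polynomial of the ideal $(f_1,\dots,f_r)$ \cite{BMS}.

\begin{example}[Two quadrics]\label{ex-bs}
On $X=\Aff^4$, let $f_1=\sum x_i^2$ and $f_2=\sum c_ix_i^2$, with distinct constants $c_i$. Then $Z$ is the cone over an elliptic curve $C$.

At a singular point of $V(g|_U)$ we have $x=0$, and at most one of the coefficients $y_1+c_iy_2$ vanishes. So $g$ is analytically equivalent there to $x_1^2+\dots+x_4^2$ or to $vx_1^2+x_2^2+x_3^2+x_4^2$. The reduced Bernstein--Sato polynomial of $vx_1^2$ is $(s+\frac12)(s+1)$, and adding a square shifts the roots by $-\frac12$ \cite[Thm.~0.8]{Sa3}. Therefore
\[b_{g|_U}(s)=(s+1)(s+2)(s+\tfrac52).\]
To disprove the conjecture, it suffices to show that $b_f(s)$ has an integer root $\leq-3$.

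Suppose it has none. Put $G^jB_f=V^j\Dmod_{X\times\Aff^2}\cdot\delta_f$. For $j\geq1$, the module $\Gr_G^{-j}B_f$ is killed by $b_f(s-j)$, so $s+2=-\theta$ is invertible on it. Since $\theta B_f\subseteq t_1B_f+t_2B_f$, the $\Dmod_X$-module
\[\cH^2_Z(\shO_X)=B_f/(t_1B_f+t_2B_f)\]
is generated by the class of $\delta_f$, which is $[1/f_1f_2]$. The Euler field acts on this class by $-4$. The corresponding eigenspace in $\cH^4_{\{0\}}(\shO_X)$ is a line, so
\[\dim\Hom_{\Dmod_X}\big(\cH^2_Z(\shO_X),\cH^4_{\{0\}}(\shO_X)\big)\leq1.\]
But by duality and the Riemann--Hilbert correspondence, this space is
\[\Hom(\CC_{\{0\}},\CC_Z[2])=H^2_{\{0\}}(Z,\CC)\cong H^1(Z\setminus\{0\},\CC)\cong H^1(C,\CC),\]
which has dimension two. Hence $b_g(s)$ does not divide $(s+2)\,b_{g|_U}(s)$.
\end{example}

\end{document}
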